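\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Bb}{\mathbb B}
\newcommand{\Mb}{\mathbb M}
\newcommand{\Lb}{\mathbb L}
\newcommand{\Tb}{\mathbb T}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A sum of squares proof of the Kang--Milton bounds on the volume fractions of two materials in a three-dimensional body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang and Milton bounded the volume fractions in a three-dimensional two-phase conductor using three pairs of boundary voltages and currents. We obtain their upper bound, their determinant bound and their lower bound by averaging one pointwise identity, whose remainder is a sum of two squares. The determinant bound is attained when the field is uniform in the better conductor, because one square then vanishes and the other is the square of a harmonic function. The proof also solves the determinant bound for the volume fraction.
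\end{abstract}

\noindent Keywords: size estimation, electrical impedance tomography, translation bounds

\section{Introduction}

A few measurements of voltage and current on the surface of a body cannot reveal the shape of a general inclusion, but they do restrict its volume. For the boundary data that produce uniform fields in a homogeneous body, such restrictions follow from the work of Nemat-Nasser and Hori \cite{NH} and Milton \cite{M12}. They are counterparts of the bounds for composites due to Hashin and Shtrikman \cite{HS}, Murat and Tartar \cite{MT,T}, and Lurie and Cherkaev \cite{LC}. For small inclusions they become the estimates of Capdeboscq and Vogelius \cite{CV}.

For general boundary data, estimates from a single measurement were given in \cite{KSS,I,ARS}. Bounds with explicit constants were obtained through the translation method by Kang, Kim and Milton \cite{KKM} in two dimensions, and by Kang and Milton \cite{KM} in three. The upper bound of \cite{KM} is proved by relaxing a variational principle, inverting a translated $9\times9$ matrix block by block, and passing to a limit in which that matrix is singular. The lower bound has a separate variational proof, and attainability is treated with layer potentials. We know of no shorter treatment of these results.

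Here all the bounds come from the identity \eqref{id}, which is checked by expanding two squares. It is linear in the characteristic function of a phase, so its average is already a bound on the volume fraction. No variational principle, limit, or layer potential is needed. The phases may be arbitrary measurable sets, even in the attainability theorem.

The two quadratic forms we use are those of \cite{KM}: the null Lagrangian of \cite{MT,T,LC} and the quasiconvex form of \cite[Section 25.7]{M02}. The identity itself is the translation method written as a completed square. Splitting a field into its trace, antisymmetric and remaining parts is standard for composites, as is bounding the translated energy pointwise with multipliers (see \cite{CG} for a recent use). Other borrowed ideas are credited where they occur, but no result of these papers is assumed. Equation numbers quoted from \cite{KM} refer to the arXiv version, two misprints of which are corrected at the end of Section \ref{sec:der}.

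\section{Upper bounds}

\subsection{Derivation from an identity}\label{sec:der}

Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain with outward normal $n$, and let $\av{\cdot}$ denote the average over $\Omega$. The conductivity is $\sigma=\sigma_1\chi_1+\sigma_2\chi_2$, where $\sigma_1>\sigma_2>0$ and $\chi_1$, $\chi_2=1-\chi_1$ are the characteristic functions of the phases. Both volume fractions $f_i=\av{\chi_i}$ are taken to be positive. We put $\kappa=(\sigma_1-\sigma_2)/\sigma_2$.

Let $V=(V_1,V_2,V_3)\in H^1(\Omega)^3$ solve $\nabla\cdot\sigma\nabla V_j=0$, and set $E=-\nabla V$ and $J=\sigma E$. Here $(\nabla V)_{ij}=\partial_iV_j$, and divergences of matrices are taken column by column. For matrices, $P:P'=\Tr(P^TP')$ and $|P|^2=P:P$. One measures $V$ and $q=-J^Tn$ on $\partial\Omega$. As in \cite{KM}, the three measurements are assumed to have been combined linearly so that $\av E=I$. Integration by parts shows that the measurements determine
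\begin{align}
A_{ij}&:=\av{\sigma\nabla V_i\cdot\nabla V_j}=\frac1{|\Omega|}\int_{\partial\Omega}V_iq_j,\\
M_{ijkl}&:=\av{\partial_jV_i\,\partial_lV_k-\partial_lV_i\,\partial_jV_k}
=\frac1{|\Omega|}\int_{\partial\Omega}V_i\,(n_j\partial_l-n_l\partial_j)V_k .
\end{align}
The last derivative is tangential, and boundary integrals are understood as $H^{1/2}$--$H^{-1/2}$ pairings. With $N(P)=(\Tr P)^2-\Tr(P^2)$, every constant matrix $K$ satisfies
\begin{equation}\label{data}
\av{\sigma|EK|^2}=\Tr(K^TAK),\qquad \av{N(EK)}=\sum K_{ij}M_{ijkl}K_{kl}=:K:\Mb K .
\end{equation}

Define a linear map $D$ from $3\times3$ matrices to $\R^4$ by
\[
DP=(\Tr P,\ P_{23}-P_{32},\ P_{31}-P_{13},\ P_{12}-P_{21}),
\]
so that $D\nabla u=(\nabla\cdot u,\nabla\times u)$. One sees directly that
\begin{equation}\label{D}
|DP|^2=|P|^2+N(P),\qquad DD^T=\diag(3,2,2,2).
\end{equation}
Let $\mu>0$, $z\in\R^4$ and $y=(\mu+DD^T)^{-1}z$. For $\chi\in\{0,1\}$ and every matrix $P$,
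\begin{equation}\label{id}
\boxed{\ \mu\chi|P|^2+|DP-z|^2-\mu\chi\,y\cdot z=\mu\chi\,|P-D^Ty|^2+|DP+\mu\chi y-z|^2.\ }
\end{equation}
For $\chi=0$ there is nothing to prove. For $\chi=1$ the right side exceeds $\mu|P|^2+|DP-z|^2$ by
\[
-2\mu\,y\cdot DP+\mu\,y\cdot DD^Ty+2\mu\,y\cdot(DP-z)+\mu^2|y|^2=-\mu\,y\cdot z,
\]
as required. Averaging \eqref{id} gives, for any characteristic function $\chi$ and any matrix field $F\in L^2$,
\begin{equation}\label{avg}
\av\chi\,z\cdot\Gamma_\mu z\le\av{\mu\chi|F|^2+|DF-z|^2},\qquad
\Gamma_\mu:=\diag\Big(\frac{\mu}{\mu+3},\frac{\mu}{\mu+2},\frac{\mu}{\mu+2},\frac{\mu}{\mu+2}\Big).
\end{equation}

Take $\chi=\chi_1$, $\mu=\kappa$ and $F=EK$, so that $\av F=K$. Since $1+\kappa\chi_1=\sigma/\sigma_2$, equations \eqref{data} and \eqref{D} show that
\begin{equation}\label{B}
K:\Bb K:=\av{\kappa\chi_1|F|^2+|DF-DK|^2}=\sigma_2^{-1}\Tr(K^TAK)+K:\Mb K-|DK|^2 .
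\end{equation}
The symmetric tensor $\Bb$ so defined is therefore known from the measurements, and \eqref{avg} reads
\begin{equation}\label{master}
f_1\,z\cdot\Gamma_\kappa z\le K:\Bb K+|DK-z|^2\qquad\text{for all $K$ and $z$.}
\end{equation}
The tensor $\Bb$ is positive definite, because
\begin{equation}\label{uc}
EK=0\ \text{ in phase 1}\quad\Longrightarrow\quad K=0 .
\end{equation}
Indeed, $\sigma F=\sigma_2F$ in that case, so the gradient $F$ is divergence free and hence harmonic. It vanishes on a set of positive measure, so it vanishes identically by analyticity, and $K=\av F=0$.

It remains to choose $K$ and $z$. For $K=\diag(k)$ we have $\sigma_2K:\Bb K=k\cdot Bk$, where $B$ is the positive definite $3\times3$ matrix with entries
\[
B_{ii}=A_{ii}-\sigma_2,\qquad B_{ij}=\sigma_2(M_{iijj}-1)\quad(i\ne j).
\]
Put $\one=(1,1,1)$ and $T=\one\cdot B^{-1}\one$. Choose $k=\sigma_2B^{-1}\one$ and $z=(t,0,0,0)$ with $t=1+\sigma_2T$. The right side of \eqref{master} is then $\sigma_2T+1=t$, and the left side is $f_1t^2\kappa/(\kappa+3)$. Hence
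\begin{equation}\label{upper}
f_1\le\frac{\sigma_1+2\sigma_2}{\sigma_1-\sigma_2}\,\frac1{1+\sigma_2T}.
\end{equation}
This is the upper bound \cite[(2.48)]{KM}, without the requirement that $A$ be diagonal.

For general $K$ the best choice of $z$ is $(I-f_1\Gamma_\kappa)^{-1}DK$. It turns \eqref{master} into
\begin{equation}\label{tensor}
\Tr(K^TAK)+\sigma_2K:\Mb K\ \ge\ a(\Tr K)^2+\frac b2|K-K^T|^2,
\end{equation}
where
\begin{equation}\label{ab}
a=\Big(\frac{f_2}{\sigma_2}+\frac{3f_1}{\sigma_1+2\sigma_2}\Big)^{-1},\qquad
b=\Big(\frac{f_2}{\sigma_2}+\frac{2f_1}{\sigma_1+\sigma_2}\Big)^{-1}.
\end{equation}
The difference of the two sides of \eqref{tensor} is thus a nonnegative quadratic form in $K$. The statement that its $9\times9$ matrix has nonnegative determinant is the \emph{determinant bound} \cite[(2.49)]{KM}.

We may also optimize over $K$ first. Let $G$ be the $4\times4$ matrix $D\Bb^{-1}D^T$. The right side of \eqref{master} is smallest at $K=\Bb^{-1}D^T(I+G)^{-1}z$, where it equals $z\cdot(I+G)^{-1}z$. So \eqref{tensor} is equivalent to $f_1\Gamma_\kappa\le(I+G)^{-1}$, that is, to
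\begin{equation}\label{eig}
f_1\le f^*:=1\big/\lambda_{\max}\big(\Gamma_\kappa^{1/2}(I+G)\Gamma_\kappa^{1/2}\big),
\end{equation}
with $\lambda_{\max}$ the largest eigenvalue. This identifies the interval of volume fractions that is left implicit in \cite{KM}. We have proved the following.

\begin{theorem}
For any three measurements with $\av E=I$, the upper bound \eqref{upper}, the inequality \eqref{tensor} and the determinant bound hold. The inequality \eqref{tensor} for all $K$ is equivalent to \eqref{eig}.
\end{theorem}

\noindent\emph{Two misprints.} The following comparison with \cite{KM} is not part of the proof. There the right side of \eqref{tensor} is defined as the limit of $K:\av{\Lb_c^{-1}}^{-1}K$ as $c\uparrow\sigma_2$, where $\Lb_cP=\sigma P+c(\Tr P)I-cP^T$. This operator multiplies scalar, antisymmetric, and trace-free symmetric matrices by $\sigma+2c$, $\sigma+c$ and $\sigma-c$ respectively. The limit is therefore given by \eqref{ab}, and the value $b=\sigma_2/f_1$ in \cite[(2.51)]{KM} should be replaced accordingly.

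Also, the off-diagonal entries of $B$ appear with the opposite sign in \cite[(2.47)]{KM}, although (2.43) there, from which it is derived, agrees with ours. The reversed sign gives a false bound. To see this, let $\sigma_1<3\sigma_2/2$, fill the unit ball with phase 1, and take
\[
V=-x-\varepsilon(3x_1x_3,\ 3x_2x_3,\ 2x_3^2-x_1^2-x_2^2)
\]
with $\varepsilon\neq0$ small. Then $A$ is diagonal, and the sign-reversed matrix is positive definite with entries adding up to $3(\sigma_1-\sigma_2)+\varepsilon^2(12\sigma_1-18\sigma_2)$. The Cauchy--Schwarz inequality would give $T>3/(\sigma_1-\sigma_2)$, and so $f_1<1$. By continuity the failure persists when a small concentric ball of phase 2 is inserted.

\subsection{Affine boundary voltages}

If $V=-x$ on $\partial\Omega$, then $M_{iijj}=1$ for $i\ne j$, and $A$ is the Dirichlet tensor $\sigma_D=\av J$. In axes that diagonalize $\sigma_D$ we have $B=\sigma_D-\sigma_2I$. Thus \eqref{upper} holds with $T=\Tr[(\sigma_D-\sigma_2I)^{-1}]$, which is the upper bound of \cite{M12}.

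\section{When the determinant bound is attained}

The determinant vanishes exactly when \eqref{master} is an equality for some $K\ne0$ and some $z$. In a case of equality, $K$ and $z$ can only vanish together, since $\Bb$ and $I-f_1\Gamma_\kappa$ are positive definite. So the determinant vanishes exactly when $f_1=f^*$.

Equality in \eqref{master} means that both squares in \eqref{id} vanish almost everywhere for $F=EK$:
\begin{equation}\label{eq}
F=D^Ty\ \text{ in phase 1},\qquad DF+\kappa\chi_1y=z\ \text{ in }\Omega .
\end{equation}
This is the criterion of \cite{KM} that $\Lb_{\sigma_2}F=\sigma_2(\kappa\chi_1F+D^TDF)$ be constant. Indeed, phase 2 shows that such a constant has the form $\sigma_2D^Tz$. The equation $\kappa\chi_1F+D^TDF=D^Tz$ is equivalent to \eqref{eq}, because $D^T$ is injective and $(\kappa+D^TD)D^Ty=D^Tz$.

Suppose now that $E$ equals a constant matrix $E_1$ in phase 1. By \eqref{uc}, $E_1$ is invertible. Choose
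\[
K=E_1^{-1},\qquad y=(1,0,0,0),\qquad z=(\kappa+3)y .
\]
Then $F=I=D^Ty$ in phase 1, which is the first half of \eqref{eq}. Write $F=\nabla u$. Since $\sigma F=\sigma_2(\nabla u+\kappa\chi_1I)$ is divergence free,
\[
\Delta u=-\kappa\nabla\chi_1
\]
in the sense of distributions. Taking the divergence and the curl of this equation shows that
\[
DF+\kappa\chi_1y=(\nabla\cdot u+\kappa\chi_1,\ \nabla\times u)
\]
is harmonic in $\Omega$, and so analytic by Weyl's lemma. It equals $z$ in phase 1, which has positive measure, and hence in all of $\Omega$. This is the second half of \eqref{eq}.

\begin{theorem}
If $E$ is constant in phase 1, then the determinant bound is attained and $f_1=f^*$.
\end{theorem}

The idea of continuing a divergence and a curl out of phase 1 comes from \cite{KM}, where it is applied to the harmonic part of a layer potential representation. Applying it to $u$ itself removes any need for regular interfaces or connected phases.

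\section{Lower bounds}

We now combine the measurements so that $\av J=I$, and put
\[
A'=\av{\sigma^{-1}J^TJ}=\frac1{|\Omega|}\int_{\partial\Omega}V\otimes q .
\]
Following \cite{KM}, let
\[
\Tb'P=P+P^T-(\Tr P)I,\qquad Q(P)=P:\Tb'P=2|P|^2-|DP|^2 .
\]
Call a field $\underline J\in L^2(\Omega)$ admissible if it is divergence free and has flux $\underline J^Tn=-q$. The flux determines the average, so $\av{\underline J}=I$. Let $g$ be the infimum of $\av{Q(\underline J)}$ over admissible fields, and let $g^-$ be any real number with $g^-\le g$.

Apply \eqref{avg} with $\chi=\chi_2$, $\mu=2\kappa$, $F=JK$ and $z=(t,0,0,0)$. Since $2+2\kappa\chi_2=2\sigma_1/\sigma$, the result is
\begin{equation}\label{master2}
\frac{2(\sigma_1-\sigma_2)}{2\sigma_1+\sigma_2}\,f_2\,t^2\le2\sigma_1\Tr(K^TA'K)-\av{Q(JK)}-2t\Tr K+t^2 .
\end{equation}
Take $K=I$. As $J$ is admissible, the right side is at most $W-6t+t^2$, where $W=2\sigma_1\Tr A'-g^-$. The choice $t=3$ shows that $W\ge9$, and the choice $t=W/3$ then gives the lower bound \cite[(4.28)]{KM}.

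\begin{theorem}
For any three measurements with $\av J=I$, and any $g^-\le g$,
\begin{equation}\label{lower}
f_1\ge1-\frac{2\sigma_1+\sigma_2}{2(\sigma_1-\sigma_2)}\left[1-\frac9{2\sigma_1\Tr A'-g^-}\right].
\end{equation}
\end{theorem}

To use \eqref{lower} one needs values of $g^-$. These come from the quasiconvexity of $Q$: if $Z\in L^2$ is divergence free and periodic with a cube $\Upsilon$ as its cell, then
\begin{equation}\label{qc}
\av{Q(Z)}_\Upsilon\ge Q(\av Z_\Upsilon).
\end{equation}
In \cite{KM,M13} this is proved by testing $Q$ on the rank two Fourier coefficients of $Z$. We instead remove the trace of $Z$ with one Poisson equation, in the spirit of the Hessian test fields of Silvestre \cite{S} and Liu \cite{L}.

For a scalar function $\alpha$, the field $S_\alpha=\nabla\nabla\alpha-(\Delta\alpha)I$ is divergence free, and
\[
\Tr S_\alpha=-2\Delta\alpha,\qquad \Tb'S_\alpha=2\nabla\nabla\alpha .
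\]
Since $Q$ is quadratic, we may assume $\av Z_\Upsilon=0$ in proving \eqref{qc}. Choose a periodic $\alpha\in H^2$ with $-2\Delta\alpha=\Tr Z$. Then $Y=Z-S_\alpha$ is divergence free and trace free, and
\[
Q(Z)=Q(Y)+(Z+Y):\Tb'S_\alpha=\tfrac12|Y+Y^T|^2+2(Z+Y):\nabla\nabla\alpha .
\]
The last term pairs a divergence free field with the gradient of a periodic function, so its average is zero. This proves \eqref{qc}.

The two applications of \eqref{qc} made in \cite{KM} now follow as they do there. First, let $\Upsilon$ contain $\overline\Omega$ in its interior, and put $p=|\Omega|/|\Upsilon|$. Let $J^e$ be any divergence free field in $\Upsilon\setminus\overline\Omega$ with periodic boundary conditions on $\partial\Upsilon$ and flux $-q$ on $\partial\Omega$. Joining $J^e$ to an admissible field and applying \eqref{qc} shows that we may take
\begin{equation}
g^-=p^{-1}\Big\{Q\big(pI+(1-p)\av{J^e}_{\Upsilon\setminus\Omega}\big)-(1-p)\av{Q(J^e)}_{\Upsilon\setminus\Omega}\Big\}.
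\end{equation}

Second, suppose that some admissible field has the form
\[
J^*=J^0+S_\alpha+\Big(\sum_m\epsilon_{klm}\partial_m\beta\Big)_{kl},
\]
where $J^0$ is constant, $\alpha\in H^2(\Omega)$, $\beta\in H^1(\Omega)$, and $\epsilon_{klm}$ is the Levi-Civita symbol. Then $\Tb'J^*=\nabla w$ with $w=(\Tb'J^0)x+2\nabla\alpha$. Every admissible field is $J^*+Z$, where $Z$ is divergence free with zero flux. Such a $Z$ has zero average and is orthogonal to gradients, and \eqref{qc} applies to its extension by zero. Thus $\av{Q(J^*+Z)}=\av{Q(J^*)}+\av{Q(Z)}\ge\av{Q(J^*)}$, and
\begin{equation}
g=\av{J^*:\nabla w}=-\frac1{|\Omega|}\int_{\partial\Omega}q\cdot w .
\end{equation}

Finally, consider the uniform flux $q=-n$. Here $A'=\av E=\sigma_N^{-1}$, where $\sigma_N$ is the Neumann tensor. We may take $J^*=I$, so $g=Q(I)=-3$. More generally, $JK-K$ has zero flux, so $\av{Q(JK)}\ge Q(K)$ for every $K$. The matrix
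\[
C:=\sigma_1A'-I=\av{\kappa\chi_2J^TJ+(J-I)^T(J-I)}
\]
is positive definite, since $v\cdot Cv=0$ forces $v=Jv=0$ in phase 2. For symmetric $K$ we have $Q(K)=2|K|^2-(\Tr K)^2$, so the right side of \eqref{master2} is at most $2\Tr(KCK)+(t-\Tr K)^2$. With $K=\frac12C^{-1}$ and $t=1+\Tr K$ this equals $t$. Since $2t=\sigma_1\Tr[(\sigma_1I-\sigma_N)^{-1}]-1$, we recover the lower bound of \cite{M12}:
\begin{equation}
f_1\ge1-\frac{2\sigma_1+\sigma_2}{\sigma_1-\sigma_2}\,\frac1{\sigma_1\Tr[(\sigma_1I-\sigma_N)^{-1}]-1}.
\end{equation}

\end{document}
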